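\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{Counting rational pseudotropical curves in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\crit}{crit}
\numberwithin{equation}{section}
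\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We compute the generating function of the refined counts of rational plane tropical and
pseudotropical curves of all degrees. It is the Legendre transform of $\frac12\Tr(\log M)^2$,
where $M$ is a clockwise ordered product of exponentials in the quantum torus. A similar
formula holds with any number of stationary descendants and fixed legs. This covers rational
curves on all toric surfaces, with arbitrary tangency to the boundary, and their
Block--G\"ottsche refinements. The proof assembles the curves into a solution of the
two-dimensional Yang--Mills equations and computes its holonomy in two ways. We deduce a
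non-recursive formula for the counts, including Kontsevich's numbers, as sums over dissected
polygons. Finally, we evaluate the Lanzat--Polyak count for every top-dimensional cycle on the
moduli space and find the equation governing its dependence on the slopes.
\end{abstract}

\maketitle

\section{Introduction and main definitions}

\subsection{Motivation}
By Mikhalkin's correspondence theorem \cite{Mi}, the number of rational curves through generic
points of a toric surface is a weighted number of balanced trees in the plane. Block and
G\"ottsche \cite{BG1} deformed the weights so as to interpolate between complex and real
counts, and Itenberg and Mikhalkin \cite{IM} proved that the deformed count is invariant.
Lanzat and Polyak \cite{LP} allowed arbitrary real slopes and called such curves
pseudotropical. They showed that top-dimensional cycles on a moduli space of these curves give
invariant counts, and that the Block--G\"ottsche weights come from a cycle built out of the
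quantum torus Lie algebra. For the resulting count $N(\Delta)$, where $\Delta$ lists the slopes
of the legs, they proved a recursion. They left the counts for other cycles uncomputed,
postponed descendants, and expected the dependence on $\Delta$ to lead to differential
equations.

There are many ways to produce such numbers one after another: recursions \cite{KM,CH,LP,Bl},
lattice paths \cite{Mi}, and, for special surfaces, powers of an operator on a Fock space
\cite{CP,BG2}. The aim of this paper is to identify the function that they generate in genus
zero. Let $z^\alpha$ be the monomials of the quantum torus and let $\Tr$ be the constant term.
For $X=\sum X_\alpha z^\alpha$, let $X|_\theta$ be the part of $X$ with exponents on the ray
$\theta$, and let $M(X)$ be the product of the elements $\exp(X|_\theta)$ over all rays, taken
clockwise. We prove that for $W=\sum W_\xi z^\xi$
\begin{multline}\label{eq: intro}
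\sum_{n\ge2}\ \sum_{\xi_1+\dots+\xi_n=0}\frac{N(\xi_1,\dots,\xi_n)}{n!\,(n-1)!}\,
W_{\xi_1}\cdots W_{\xi_n}\\
=\crit_X\Big(\Tr(WX)-\tfrac12\Tr\big(\log M(X)\big)^2\Big),
\end{multline}
where $\crit$ is the value at the unique critical point. Thus one explicit function contains
the refined counts of rational curves on all toric surfaces. Our main result, Theorem
\ref{thm: main}, is more general: it allows any number of descendant point conditions and of
legs in fixed position.

Expanding \eqref{eq: intro} gives a formula for each $N(\Delta)$ that involves neither a
recursion nor a configuration of points (Theorem \ref{thm: polygons}). For example, the number
of rational plane curves of degree $d$ through $3d-1$ points is
\begin{equation}\label{eq: Kontsevich}
N_d=\frac{3d-1}{(d!)^3}\sum_\sigma b(P'_\sigma)\,\Area(P_\sigma)^{3d-2}.
\end{equation}
Here $\sigma$ runs over the cyclic orders of $d$ labelled copies of each of the vectors
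$(1,0)$, $(0,1)$, $(-1,-1)$, the closed polygon $P_\sigma$ has these vectors as its sides, and
$P'_\sigma$ comes from a fixed small generic perturbation of the vectors. The number $b(P)$ is
a sum, over the dissections of $P$, of products of values of Euler's Beta function.

Several ingredients come from earlier work. Products ordered by slope were introduced by
Kontsevich and Soibelman \cite{KS}. The part of Theorem \ref{thm: main} without marked points
is the tropical vertex of Gross, Pandharipande and Siebert \cite{GPS} and its refinement by
Filippini and Stoppa \cite{FS}. Counts with one marked point were related to theta functions by
Mandel \cite{Ma}. The closest work with many marked points is that of Gross \cite{G} (see also
\cite{HLZ}). He builds a scattering diagram and a deformed potential, point by point, from
tropical disks, and the monodromy around a single marked point is governed by that potential.
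Smoothing walls and points into differential forms is an idea of Chan, Leung and Ma
\cite{CLM,CM}. To our knowledge, what is new is that the resulting equations can be integrated
exactly for all the points at once, together with the formulas that follow from this.

We treat only tropical curves of genus zero. They determine certain Hodge integrals in every
genus (Section \ref{subsec: classical}), but we obtain no formula for Severi degrees of
positive genus.

\subsection{Structure of the paper}
The counts are defined in Section \ref{subsec: definitions}. In Section \ref{sec: action} we
introduce an action on the quantum torus and state the main theorem. It is proved in Section
\ref{sec: YM}; the proof does not use the invariance of the counts, which comes out as a
by-product. In Section \ref{sec: formulas} we derive \eqref{eq: intro} and
\eqref{eq: Kontsevich}. Section \ref{sec: cycles} deals with arbitrary cycles and with the
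dependence on $\Delta$.

\subsection{Definition of the counts}\label{subsec: definitions}
Write $\alpha\times\beta=\det(\alpha,\beta)$. Fix $\hbar\in\CC$ with $\hbar=0$ or
$\hbar\notin2\ZZ$, and put
$$q^x=e^{\pi i\hbar x/2},\qquad [x]=\frac{q^x-q^{-x}}{q-q^{-1}},$$
with $[x]=x$ for $\hbar=0$. Fix also a finitely generated subgroup $\Lambda\subset\RR^2$ and a
bi-additive antisymmetric form $\omega:\Lambda\times\Lambda\to\RR$ such that
\begin{equation}\label{eq: omega}
\omega(\alpha,\beta)=0\quad\text{whenever}\quad\alpha\times\beta=0.
\end{equation}
The main case is $\omega(\alpha,\beta)=\alpha\times\beta$. Other forms are needed only in
Section \ref{subsec: planar}.

Let $\Delta=(\xi_1,\dots,\xi_n)$, $n\ge1$, and $\Delta^{\rm fix}=(\eta_1,\dots,\eta_r)$ be
lists of non-zero vectors of $\Lambda$, and let $\bk=(k_1,\dots,k_m)$ be a list of integers
$k_j\ge2$. Assume that
\begin{equation}\label{eq: dimension}
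\sum_i\xi_i+\sum_i\eta_i=0,\qquad \sum_j(k_j-1)=n-1.
\end{equation}

\begin{defn}
A \emph{type} $\mu$ is a tree $\G$ with $n$ labelled \emph{free} legs carrying the vectors
$\xi_i$, with $r$ labelled \emph{fixed} legs carrying the vectors $\eta_i$, and with distinct
\emph{marked} vertices $v_1,\dots,v_m$ of valences $k_1,\dots,k_m$. All other vertices are
trivalent. The \emph{slope} $\xi_v(e)$ of an edge $e$ at its vertex $v$ is the sum of the
vectors of all legs reached from $v$ through $e$. We consider only \emph{non-degenerate} types:
all slopes are non-zero, and the slopes at each unmarked vertex span $\RR^2$.
\end{defn}

A \emph{curve} of type $\mu$ consists of lengths $l_e>0$ of the bounded edges and a map
$h:\G\to\RR^2$ which is affine on the edges, with the given slopes. So
$h(v')-h(v)=l_e\,\xi_v(e)$ if $e$ joins $v$ to $v'$. By \eqref{eq: dimension} there are
$r+m-1$ unmarked vertices and $r+2m-2$ bounded edges. The position of one vertex and the
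lengths therefore identify the set $\cM(\mu)$ of these curves with
$\RR^2\times\RR_{>0}^{\,r+2m-2}$. The \emph{evaluation map}
$$\ev:\cM(\mu)\to(\RR^2)^m\times\RR^r$$
records the points $h(v_j)$ and the \emph{moments} $\eta_i\times h$ of the fixed legs, which are
constant along these legs. It is a linear map between spaces of equal dimension. (If $m=0$ and
$r=1$, the curve is a line without vertices, $\cM(\mu)=\RR$, and $\ev$ is the identity.)

\begin{defn}
An unmarked vertex with slopes $\alpha,\beta,-\alpha-\beta$, named so that
$\alpha\times\beta>0$, has multiplicity $[\omega(\alpha,\beta)]$. A marked vertex with slopes
$\alpha_1,\dots,\alpha_k$ has multiplicity
\begin{equation}\label{eq: marked}
\frac1{k!}\sum_{\pi\in S_k}q^{\sum_{i<j}\omega(\alpha_{\pi(i)},\alpha_{\pi(j)})}.
\end{equation}
The product of the multiplicities of all vertices is denoted by $\mult(\mu)$.
\end{defn}

A configuration $\bc\in(\RR^2)^m\times\RR^r$ is \emph{generic} if, for every $\mu$, it avoids
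the image of the boundary of $\cM(\mu)$, and also the image of $\cM(\mu)$ when $\det\ev=0$. For
such $\bc$ put
$$N(\Delta,\Delta^{\rm fix},\bk;\bc)=\sum_{\mu:\ \bc\in\ev(\cM(\mu))}\mult(\mu).$$
This is a locally constant function on an open set of full measure. We set it equal to zero if
\eqref{eq: dimension} fails.

For $r=0$ and $\bk=(2,\dots,2)$ we are counting trivalent curves through $n-1$ points, and we
write $N(\Delta)$. For $\omega=\times$ this is the count of \cite[Section 6]{LP}. A marked
vertex of valence $k$ represents a point condition with the class $\psi^{k-2}$, see \cite{MR}.
The weight \eqref{eq: marked} is that of Blechman and Shustin \cite{BS}, normalized as in
\cite{KSU}.

\section{The action on the quantum torus}\label{sec: action}

\subsection{Ordered products}
Let $T$ be the complex vector space with basis $z^\alpha$, $\alpha\in\Lambda$, and with the
product and the Lie bracket
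$$z^\alpha z^\beta=q^{\omega(\alpha,\beta)}z^{\alpha+\beta},\qquad
[z^\alpha,z^\beta]=[\omega(\alpha,\beta)]\,z^{\alpha+\beta}.$$
For $\hbar\ne0$ the bracket is the commutator divided by $q-q^{-1}$, and for $\hbar=0$ it is a
Poisson bracket. In both cases $\ad a$ is a derivation of the product, and powers of one element
have zero bracket. By \eqref{eq: omega}, monomials with parallel exponents have zero bracket.

Denote by $a_\gamma$ the coefficient of $z^\gamma$ in $a$. Put $\Tr a=a_0$,
$a^\circ=a-\Tr a$ and $\langle a,b\rangle=\Tr(ab)$. The form $\langle\cdot,\cdot\rangle$ is
symmetric and invariant under the bracket. All brackets lie in the Lie subalgebra
$\fg=\ker\Tr$, on which the form is non-degenerate.

Let $R$ be a ring of formal power series over $\CC$ in finitely many variables, with maximal
ideal $\fm$. Put $\hg=\varprojlim_K\fg\otimes(\fm/\fm^K)$. The Baker--Campbell--Hausdorff
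series defines a group $\exp\hg$, whose adjoint action preserves the product and the trace.

For a unit vector $\theta$, let $a|_\theta$ be the sum of the terms of $a$ with exponents in
$\RR_{>0}\theta$. Choose a unit vector $\theta_0$ which is not parallel to any non-zero vector
of $\Lambda$, and order all unit vectors counterclockwise, starting from $\theta_0$. Given
$U,X\in\hg$, put
\begin{equation}\label{eq: M}
g_\theta=\exp\big(X|_{-\theta}-U|_\theta\big),\qquad
M=\prod_\theta g_\theta,\qquad M_\theta=\prod_{\theta'<\theta}g_{\theta'},
\end{equation}
where \emph{later factors are written on the left}. Modulo any power of $\fm$ these products
are finite.

\subsection{The critical point}
Fix $W,U\in\hg$ and a series $f(x)=\sum_{k\ge2}t_kx^k/k!$ with $t_k\in R$.

\begin{defn}
The \emph{action} is the following function of $X,V\in\hg$:
$$S(X,V)=\langle W,X\rangle-\langle V,\log M\rangle+\Tr f(V).$$
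\end{defn}

\begin{lem}\label{lem: critical}
A pair $(X,V)$ is a critical point of $S$ if and only if
\begin{align}
\log M&=f'(V)^\circ,\label{eq: crit1}\\
\big(\Ad(M_\theta)V\big)\big|_\theta&=W|_\theta\quad\text{for all }\theta.\label{eq: crit2}
\end{align}
These equations have exactly one solution.
\end{lem}

\begin{proof}
Varying $V$ gives \eqref{eq: crit1}. Assume this equation and vary $X$. For $L=\log M$ we have
$M^{-1}\delta M=\frac{1-e^{-\ad L}}{\ad L}\,\delta L$. Since $[L,V]=0$ and the form is
invariant, it follows that $\langle V,\delta L\rangle=\langle V,M^{-1}\delta M\rangle$. The
monomials in the exponent of $g_\theta$ commute with each other, so
$M^{-1}\delta M=\sum_\theta\Ad(M_\theta^{-1})(\delta X|_{-\theta})$. Hence
$$\delta S=\sum_\theta\big\langle W-\Ad(M_\theta)V,\ \delta X|_{-\theta}\big\rangle,$$
which vanishes for all $\delta X$ exactly when \eqref{eq: crit2} holds.

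The equations have the form $V=W+\cdots$ and $X=U+t_2V+\cdots$, where the dots are terms of
degree at least two in $X,V,U$. So they can be solved uniquely, order by order in $\fm$.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm: main}
The number $N(\Delta,\Delta^{\rm fix},\bk;\bc)$ does not depend on the generic configuration
$\bc$. The generating function
$$F=\sum_{n\ge1}\ \sum_{r,m\ge0}\frac1{n!\,r!\,m!}\sum_{\Delta,\Delta^{\rm fix},\bk}
N(\Delta,\Delta^{\rm fix},\bk)\prod_{i=1}^nW_{\xi_i}\prod_{i=1}^rU_{\eta_i}
\prod_{j=1}^mt_{k_j}$$
is the critical value of the action:
$$F=\crit_{X,V}\Big(\langle W,X\rangle-\langle V,\log M\rangle+\Tr f(V)\Big).$$
\end{thm}

\begin{rem}
The theorem can be read as a parametrization in which no critical point has to be found.
Choose $V$ freely, obtain $X$ by factoring $\exp f'(V)^\circ$ as in \eqref{eq: M}, and define
$W$ by \eqref{eq: crit2}. At this $W$ we have $F=S(X,V)$,
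$\partial F/\partial W_\xi=X_{-\xi}$ and $\partial F/\partial t_k=\Tr V^k/k!$. The map
$V\mapsto W$ plays the role of a mirror map.
\end{rem}

\section{Pseudotropical curves and the Yang--Mills equations}\label{sec: YM}
In this section we prove Theorem \ref{thm: main}. We average the count over the position of the
constraints and encode the average in a connection on the plane. The equations
\eqref{eq: crit1} and \eqref{eq: crit2} will express the behaviour of this connection along a
large circle.

\subsection{Rigid types and the evaluation map}
Removing the marked vertices cuts $\G$ into $1+\sum(k_j-1)=n$ components. Following \cite{LP},
call a type \emph{rigid} if each component contains exactly one free leg, and in this case
direct all edges of a component towards that leg. In this \emph{outer flow}, all edges at a
marked vertex are outgoing, exactly one edge at an unmarked vertex is outgoing, free legs go to
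infinity, and fixed legs come from infinity. Conversely, a tree with such an orientation is
rigid. Indeed, a component with $p\ge1$ vertices has $p$ outgoing half-edges and $p-1$ inner
edges, and a component without vertices must be a free leg.

The next lemma extends the computation of the determinant in \cite[Section 4.4]{LP}.

\begin{lem}\label{lem: det}
If $\mu$ is not rigid, then $\det\ev=0$. If $\mu$ is rigid, then
$|\det\ev|=\prod_v|\alpha_v\times\beta_v|$, where $v$ runs over the unmarked vertices and
$\alpha_v,\beta_v$ are two of the slopes at $v$.
\end{lem}

\begin{proof}
If $\mu$ is not rigid, some component has no free leg. The moment $\xi_v(e)\times h$ is constant
along $e$, and the moments at a vertex sum to zero. Hence the moments of the ends of this
component sum to zero. These ends are fixed legs or lie at distinct marked vertices, so we get a
non-trivial linear equation on the image of $\ev$.

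Let $\mu$ be rigid. For a bounded edge $e$, directed from $e^-$ to $e^+$, put
$\xi_e=\xi_{e^-}(e)$ and choose $\zeta_e$ with $\xi_e\times\zeta_e=1$. Add a coordinate $y_e$
for each such edge, and define positions $x_v$ of all vertices by
$x_{e^+}-x_{e^-}=l_e\xi_e+y_e\zeta_e$. Since $\G$ is a tree, passing to the coordinates $x_v$
has determinant $\pm1$. So $\pm\det\ev$ is the determinant, in the variables $x_v$, of the
linear functions
$$x_{v_j},\qquad \eta_i\times x_{v(i)},\qquad y_e=\xi_e\times(x_{e^+}-x_{e^-}),$$
where $v(i)$ is the vertex of the $i$-th fixed leg. Assign $x_{v_j}$ to $v_j$, and assign to an
unmarked vertex the functions of its two incoming edges. If the vertices are ordered along the
outer flow, the matrix is block triangular. Its $2\times2$ diagonal blocks have determinants $1$
and $\pm\alpha_v\times\beta_v$.
\end{proof}

\subsection{Averaging over the constraints}
Fix $\Delta$, $\Delta^{\rm fix}$ and $\bk$, not necessarily satisfying \eqref{eq: dimension}.
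Take independent variables $w_i,u_i,s_j$ as generators of $R$ and put
\begin{equation}\label{eq: special}
W=\sum_{i=1}^nw_iz^{\xi_i},\quad U=\sum_{i=1}^ru_iz^{\eta_i},\quad
f=\sum_{j=1}^mf_j,\quad f_j(x)=s_j\frac{x^{k_j}}{k_j!}.
\end{equation}
Until the end of Section \ref{subsec: holonomy} we work modulo an arbitrarily high fixed power
of $\fm$.

Choose smooth compactly supported probability densities $\rho_1,\dots,\rho_m$ on $\RR^2$ and
$\rho'_1,\dots,\rho'_r$ on $\RR$. Their product is a density $\rho$ on the space of
configurations. For $\gamma\ne0$ put
$$\ell_\gamma(x)=\gamma\times x,\qquad
(J_\gamma\varphi)(x)=\int_0^\infty\varphi(x+l\gamma)\,dl.$$
The derivative of $J_\gamma\varphi$ along $\gamma$ is $-\varphi$. Put also
$\kappa(\alpha,\beta)=(\alpha\times\beta)\,[\omega(\alpha,\beta)]$. This function is symmetric,
and it equals $|\alpha\times\beta|$ times the multiplicity of an unmarked vertex with slopes
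$\alpha$ and $\beta$.

We define smooth $\fm$-valued functions $a_\gamma,b_\gamma,\varphi_\gamma$ on $\RR^2$, for
$\gamma\in\Lambda\smallsetminus0$, by the following equations, in which
$B=\sum b_\gamma z^\gamma$:
\begin{equation}\label{eq: transport}
\begin{aligned}
\varphi_\gamma&=\tfrac12\sum_{\alpha+\beta=\gamma}\kappa(\alpha,\beta)\,a_\alpha a_\beta
+\sum_j\rho_j\,f_j'(B)_\gamma,\\
a_\gamma&=\sum_{i:\ \eta_i=\gamma}u_i\,\rho'_i\circ\ell_\gamma+J_\gamma\varphi_\gamma,\\
b_\gamma&=W_\gamma+J_\gamma\Big(\sum_{\alpha+\beta=\gamma}\kappa(\alpha,\beta)\,
a_\alpha b_\beta\Big).
\end{aligned}
\end{equation}
The right-hand sides modulo $\fm^{K+1}$ depend only on $a$ and $b$ modulo $\fm^K$, so the
functions are determined by induction on $K$. The same induction shows that only finitely many
of them are non-zero and that $a_\gamma$ is supported in a strip parallel to $\gamma$. Indeed,
$\kappa$ vanishes on parallel vectors. So $\varphi_\gamma$ has compact support, and the argument
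of $J_\gamma$ in the last line is supported in finitely many strips transversal to $\gamma$. In
particular, all the integrals converge to smooth functions. Define
\begin{equation}\label{eq: X}
X=U+\sum_\gamma\Big(\int_{\RR^2}\varphi_\gamma\Big)z^\gamma.
\end{equation}

\begin{prop}\label{prop: average}
The coefficient of $w_1\cdots w_{n-1}\,u_1\cdots u_r\,s_1\cdots s_m$ in $X_{-\xi_n}$ equals
$\int N(\Delta,\Delta^{\rm fix},\bk;\bc)\,\rho(\bc)\,d\bc$.
\end{prop}

\begin{proof}
The term $U$ in \eqref{eq: X} accounts for the line without vertices. Expand
$\int\varphi_{-\xi_n}$ by substituting \eqref{eq: transport} into itself. The terms are indexed
by trees rooted at the $n$-th free leg, as follows. Each $J_\gamma$ is a bounded edge of length
$l$, with slope $\gamma$ at its end nearer to the root. Each $\kappa$ is an unmarked vertex.
Each $\rho_jf_j'$ is the marked vertex $v_j$, with $k_j-1$ branches leading away from the root.
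The terms $w_i$ and $u_i\,\rho_i'\circ\ell_{\eta_i}$ are free and fixed legs.

Direct the root and the edges coming from the functions $a$ towards the root end, and the edges
coming from the functions $b$ away from it. The products allowed by \eqref{eq: transport} are
precisely those for which this is an outer flow. Thus the trees that contribute to our monomial
are the rigid types. In particular, there are none if \eqref{eq: dimension} fails.

The branches at a vertex carry different variables. So the two orders of the factors in
$a_\alpha a_\beta$ cancel the coefficient $\frac12$. Likewise, the $(k_j-1)!$ orders of the
factors in $B^{k_j-1}/(k_j-1)!$ produce the weight \eqref{eq: marked}, by the cyclic symmetry of
the trace. Hence a rigid type $\mu$ contributes
$$\mult(\mu)\prod_v|\alpha_v\times\beta_v|\int_{\cM(\mu)}\rho\circ\ev,$$
where we integrate over the lengths and over the position of the vertex of the root leg. By
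Lemma \ref{lem: det} this equals $\mult(\mu)\int_{\ev(\cM(\mu))}\rho$, and the non-rigid types
do not contribute to $N$.
\end{proof}

\subsection{The Yang--Mills equations}
Let $\vol$ be the standard area form, so that $d\ell_\gamma=\iota_\gamma\vol$ and
$d\ell_\alpha\wedge d\ell_\beta=(\alpha\times\beta)\vol$. Consider the connection form
$$A=\sum_\gamma a_\gamma z^\gamma\,d\ell_\gamma.$$
The values of $A$ and $B$ lie in a finite-dimensional nilpotent Lie algebra, so the usual
calculus of connections applies.

\begin{lem}\label{lem: YM}
We have
\begin{equation}\label{eq: YM}
dA+\tfrac12[A,A]=-\sum_j\rho_j\,f_j'(B)^\circ\,\vol,\qquad dB+[A,B]=0.
\end{equation}
\end{lem}

\begin{proof}
The derivative of $a_\gamma$ along $\gamma$ is $-\varphi_\gamma$, so
$dA=-\sum\varphi_\gamma z^\gamma\vol$. Also
$[A,A]=\sum\kappa(\alpha,\beta)a_\alpha a_\beta z^{\alpha+\beta}\vol$. This gives the first
equation.

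Put $E=dB+[A,B]$. Its components are
$$E_\gamma=db_\gamma+\sum_{\alpha+\beta=\gamma}[\omega(\alpha,\beta)]\,a_\alpha b_\beta\,
d\ell_\alpha.$$
Since $\alpha\times\gamma=\alpha\times\beta$, the last line of \eqref{eq: transport} gives
$\iota_\gamma E_\gamma=0$. By \eqref{eq: omega}, only vectors $\alpha$ transversal to $\gamma$
occur in the sum. So for every $x$ and all large $l$, both the sum and $db_\gamma$ vanish at
$x+l\gamma$. Finally, the first equation yields
$$dE+[A,E]=\big[dA+\tfrac12[A,A],\,B\big]=0,$$
because $f_j'(B)$ commutes with $B$.

Suppose that $E\equiv0$ modulo $\fm^K$. Then $dE\equiv0$ modulo $\fm^{K+1}$, and so the Lie
derivative $\iota_\gamma dE_\gamma+d\iota_\gamma E_\gamma$ vanishes modulo $\fm^{K+1}$. To this
order $E_\gamma$ is invariant under translations along $\gamma$, and therefore it is zero. By
induction $E=0$.
\end{proof}

For quadratic $f$, the equations \eqref{eq: YM} are the Yang--Mills equations on a surface in
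first order form, see \cite{W}. The density of the marked points serves as the area form. The
function $B$ is an averaged version of Gross's potential \cite{G}.

\subsection{Holonomy along a large circle}\label{subsec: holonomy}
Parallel transport along a path $c$ is the solution of $\dot g\,g^{-1}=-A(\dot c)$ with
$g(0)=1$. By Lemma \ref{lem: YM}, $\Ad(g)$ carries the value of $B$ at the start of the path to
its value at the end.

Let $\Sigma$ be the finite set of all $\gamma$ for which one of $a_\gamma$, $b_\gamma$,
$W_\gamma$, $U_\gamma$ is non-zero, and let $\Theta$ be the set of the unit vectors
$\pm\gamma/|\gamma|$, $\gamma\in\Sigma$. Choose a disk $D$ centred at the origin which contains
the supports of all $\rho_j$ and $\varphi_\gamma$, and such that each $a_\gamma$ is supported
in the strip $D+\RR\gamma$. Let $C$ be a much larger concentric circle, oriented
counterclockwise, and let $Q$ be its point in the direction $\theta_0$. Put
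$$V=B(Q).$$

We compute the holonomy of $C$, based at $Q$, in two ways. The first rests on the classical fact
that a Yang--Mills connection on a disk reduces to an abelian one, cf.\ \cite{AB}.

\begin{lem}\label{lem: inside}
The holonomy of $C$ equals $\exp f'(V)^\circ$.
\end{lem}

\begin{proof}
Let $g(x)$ be the parallel transport along the segment from $Q$ to $x$, and pass to the gauge
$\widetilde A=\Ad(g^{-1})A+g^{-1}dg$. This does not change the holonomy at $Q$. In the new
gauge $B$ becomes the constant $V$, and the curvature becomes
$\Omega=-\sum_j\rho_jf_j'(V)^\circ\vol$. It takes values in the abelian subalgebra
$\mathfrak a$ spanned by the elements $f_j'(V)^\circ$.

If $Y$ is the radial vector field centred at $Q$, then $\iota_Y\widetilde A=0$, and so the Lie
derivative of $\widetilde A$ along $Y$ equals $\iota_Y\Omega$. Modulo $\mathfrak a$, the smooth
$1$-form $\widetilde A$ is thus invariant under dilations, and hence zero. So $\widetilde A$
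takes values in $\mathfrak a$. By Stokes' theorem the holonomy is
$\exp(-\int\Omega)=\exp\sum_jf_j'(V)^\circ$.
\end{proof}

\begin{lem}\label{lem: outside}
For $X$ given by \eqref{eq: X}, the holonomy of $C$ equals $M$, and \eqref{eq: crit2} holds.
\end{lem}

\begin{proof}
For $\theta\in\Theta$ consider the arc $C_\theta=C\cap(D+\RR_{\ge0}\theta)$. Since $C$ is
large, these arcs are disjoint and do not contain $Q$. Moreover, the ray from the midpoint of
$C_\theta$ in the direction $\theta$ meets no strip $D+\RR\gamma$ with $\gamma\in\Sigma$
transversal to $\theta$.

The form $A$ vanishes on $C$ outside the arcs. On $C_\theta$ it contains only exponents
parallel to $\theta$, and these commute. So the transport along $C_\theta$ is
$\exp(-\int_{C_\theta}A)$. If $\gamma$ has direction $\theta$, then $J_\gamma\varphi_\gamma=0$
on $C_\theta$, and $\ell_\gamma$ increases along the arc through the whole width of the strip.
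Hence $\int_{C_\theta}a_\gamma\,d\ell_\gamma=U_\gamma$. If $\gamma$ has direction $-\theta$,
then $\ell_\gamma$ decreases along the arc, and $J_\gamma\varphi_\gamma$ is the integral of
$\varphi_\gamma$ over a whole line. By Fubini's theorem
$\int_{C_\theta}a_\gamma\,d\ell_\gamma=-U_\gamma-\int\varphi_\gamma=-X_\gamma$. Thus the
transport along $C_\theta$ is $g_\theta$, and the holonomy is $M$.

It follows that $B=\Ad(M_\theta)V$ at the start of $C_\theta$. The part $B|_\theta$ is constant
along $C_\theta$, since a non-zero bracket with a monomial parallel to $\theta$ is never
parallel to $\theta$. At the midpoint of the arc $B|_\theta=W|_\theta$, by the last line of
\eqref{eq: transport} and the choice of $C$. This proves \eqref{eq: crit2} for
$\theta\in\Theta$. For other $\theta$ both sides vanish, because $\Ad(M_\theta)V$ is still a
value of $B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
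Denote the critical value of $S$ by $\Phi$. Take first $W,U,f$ as in \eqref{eq: special}. By
Lemmas \ref{lem: critical}, \ref{lem: inside} and \ref{lem: outside}, the pair $(X,V)$
constructed above is the critical point of $S$, whatever the densities are. At a critical point
$\partial\Phi/\partial w_n=\langle z^{\xi_n},X\rangle=X_{-\xi_n}$. Proposition
\ref{prop: average} now gives
\begin{equation}\label{eq: coefficient}
\int N(\Delta,\Delta^{\rm fix},\bk;\bc)\,\rho(\bc)\,d\bc
=\text{the coefficient of }\prod w_i\prod u_i\prod s_j\text{ in }\Phi.
\end{equation}
Choose $\rho$ supported in a small neighbourhood of a given generic $\bc$. The left-hand side
becomes $N(\Delta,\Delta^{\rm fix},\bk;\bc)$, while the right-hand side does not depend on
$\bc$. This proves the first statement.

For arbitrary $W,U,f$, the iteration in Lemma \ref{lem: critical} expresses $\Phi$ as a sum of
universal polynomials which are homogeneous of degrees $n$, $r$, $m$ in $W$, $U$ and $(t_k)$.
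There are no terms with $n=0$, since $W=0$ forces $V=0$. Each of the other terms is determined
by its polarization, and by \eqref{eq: coefficient} this polarization is the same for $\Phi$ as
for $F$. Hence $\Phi=F$.\qed

\section{Closed formulas}\label{sec: formulas}
From now on $U=0$. Then $M=M(X)$ is the product of the elements $\exp(X|_\theta)$, written
clockwise from left to right.

\subsection{The Legendre transform}
Put $G(X)=\frac12\Tr(\log M(X))^2$. Starting the product from another ray conjugates $M$, so it
does not change $G$. For $f(x)=x^2/2$ the action is quadratic in $V$, and eliminating
$V=\log M$ gives formula \eqref{eq: intro}:

\begin{cor}\label{cor: Legendre}
The generating function of the numbers $N(\Delta)$ is the Legendre transform of $G$:
$$\sum_{n\ge2}\ \sum_{|\Delta|=n}\frac{N(\Delta)}{n!\,(n-1)!}\,W_{\xi_1}\cdots W_{\xi_n}
=\crit_X\big(\langle W,X\rangle-G(X)\big).$$
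\end{cor}

\begin{ex}
Suppose that all exponents of $W$ lie in an open half-plane $H$ bounded by a line through the
origin, and take $\theta_0\in H$. Let $X$ be defined by the factorization $\exp f'(W)=M(X)$;
its exponents also lie in $H$. For $\theta\in H$ the element $M_\theta$ is $1$ or $M$, and both
fix $W$. So the critical point is $(X,W)$, and the counts are read off from the factorization.

For instance, take $\hbar=0$, $\omega=\times$, the quadratic $f$ above, and $W=x+y$ with
$x=w_1z^{(1,0)}$ and $y=w_2z^{(0,1)}$. The Baker--Campbell--Hausdorff series gives
$$X=x+y+\tfrac12xy+\tfrac16(x^2y+xy^2)+\tfrac1{24}(x^3y+2x^2y^2+xy^3)+\cdots$$
The coefficient $2$ is the number of conics through four points that are tangent to a line.
\end{ex}

\subsection{Sums over dissected polygons}
Let $P$ be a closed oriented polygon in the plane with $p\ge3$ sides. It may cross itself, but
we assume that no three of its vertices are collinear. Rotate the direction of each side
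\emph{clockwise} to the direction of the next one, by an angle in $(0,2\pi)$. Let $\nu=\nu(P)$
be the total number of full turns, so that $1\le\nu\le p-1$, and put
$$\beta(P)=(-1)^\nu\,\frac{(\nu-1)!\,(p-\nu-1)!}{(p-1)!}.$$
A \emph{dissection} of $P$ is a set of diagonals, possibly empty, which do not cross when $P$ is
drawn as a convex polygon. Each cell of a dissection, with the induced cyclic order of its
vertices, is again a closed polygon in the plane.

\begin{defn}
The \emph{weight} of $P$ is
$$b(P)=\sum_{\text{dissections of }P}\ \prod_{\text{cells }\Pi}\beta(\Pi).$$
For a polygon with two sides we put $b(P)=1$.
\end{defn}

\begin{ex}\label{ex: weights}
A triangle has weight $\frac12$ if it is oriented counterclockwise and $-\frac12$ otherwise. A
counterclockwise convex quadrilateral has weight $-\frac13+\frac14+\frac14=\frac16$, and an
embedded non-convex one has weight $\frac16+\frac14-\frac14=\frac16$. A self-crossing
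quadrilateral has weight $\frac16-\frac14-\frac14=-\frac13$.
\end{ex}

Let $\Delta=(\xi_1,\dots,\xi_n)$ have zero sum. For a cyclic order $\sigma$ of $\{1,\dots,n\}$,
let $P_\sigma$ be the polygon with consecutive sides
$\xi_{\sigma(1)},\dots,\xi_{\sigma(n)}$. Put
$\omega(\sigma)=\sum_{i<j}\omega(\xi_{\sigma(i)},\xi_{\sigma(j)})$, so that
$$\Tr\big(z^{\xi_{\sigma(1)}}\cdots z^{\xi_{\sigma(n)}}\big)=q^{\omega(\sigma)}.$$
For $\omega=\times$ the number $\omega(\sigma)$ is twice the signed area of $P_\sigma$. The list
$\Delta$ is \emph{$3$-independent} in the sense of \cite{LP} if no $P_\sigma$ has three
collinear vertices. For an arbitrary $\Delta$, choose a sufficiently small $3$-independent
perturbation with zero sum, and denote its polygons by $P'_\sigma$.

\begin{thm}\label{thm: polygons}
For $\hbar\ne0$,
\begin{equation}\label{eq: polygons}
N(\Delta)=\frac{(n-1)!}{(q-q^{-1})^{n-2}}\sum_\sigma b(P'_\sigma)\,q^{\omega(\sigma)},
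\end{equation}
where $\sigma$ runs over the $(n-1)!$ cyclic orders. For $\hbar=0$ and $\omega=\times$,
\begin{equation}\label{eq: classical}
N(\Delta)=(n-1)\sum_\sigma b(P'_\sigma)\,\Area(P_\sigma)^{n-2}.
\end{equation}
\end{thm}

For the proof we need the Taylor coefficients of $G$. They come from a cyclic version of the
usual count of descents in the Baker--Campbell--Hausdorff series, cf.\ \cite[Chapter 3]{R}.

\begin{lem}\label{lem: descents}
Let $x_1,\dots,x_p$, $p\ge2$, be elements of an associative algebra with a trace. The part of
$\frac12\Tr\big(\log(e^{x_1}\cdots e^{x_p})\big)^2$ which is linear in each $x_i$ equals
$$\sum_\sigma(-1)^{\nu-1}\frac{(\nu-1)!\,(p-\nu-1)!}{(p-1)!}\,
\Tr\big(x_{\sigma(1)}\cdots x_{\sigma(p)}\big).$$
Here $\sigma$ runs over the cyclic orders, and $\nu$ is the number of $i\in\ZZ/p$ with
$\sigma(i)>\sigma(i+1)$. If $p\ge3$ and some $x_i$ is a scalar, this expression is zero.
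\end{lem}

\begin{proof}
We need the coefficient of $\lambda^2$ in $\Tr(e^{x_1}\cdots e^{x_p})^\lambda$. The multilinear
part of this trace is a polynomial in $\lambda$, so we may compute it for positive integers
$\lambda$. To obtain a given word, we must assign its letters to the $\lambda$ factors in a
weakly increasing way, strictly increasing at each descent. For a word with $j$ descents there
are $\binom{\lambda+p-1-j}{p}$ such assignments. Among the $p$ words representing $\sigma$,
there are $\nu$ with $\nu-1$ descents and $p-\nu$ with $\nu$ descents. So $\sigma$ has
coefficient
$$\nu\binom{\lambda+p-\nu}{p}+(p-\nu)\binom{\lambda+p-1-\nu}{p}
=\lambda\binom{\lambda+p-\nu-1}{p-1}.$$
The coefficient of $\lambda^2$ in this polynomial is as stated.

If $x_i$ is a scalar, the logarithm is $x_i+L$, where $L$ is a Lie series in the other
variables. The expression in question is then $x_i$ times the trace of a Lie polynomial of
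degree $p-1\ge2$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: polygons}]
The case $n=2$ is trivial, so let $n\ge3$. Take $W=\sum w_iz^{\xi_i}$ and write
$G=\frac12\langle X,X\rangle+G_{\ge3}$. The critical point in Corollary \ref{cor: Legendre}
satisfies $X=W-\nabla G_{\ge3}(X)$, and $N(\Delta)/(n-1)!$ is the coefficient of
$w_1\cdots w_{n-1}$ in $X_{-\xi_n}$. Iterating, we get
\begin{equation}\label{eq: trees}
\frac{N(\Delta)}{(n-1)!}=\sum_{\text{trees}}\ \prod_v
\big(-G_p(z^{\alpha_1},\dots,z^{\alpha_p})\big).
\end{equation}
The trees have $n$ labelled legs, all valences at least three, and non-zero slopes. The vectors
$\alpha_1,\dots,\alpha_p$ are the slopes at $v$, and $G_p$ is the $p$-th derivative of $G$ at
zero.

Factors on the same ray commute. So in computing $G_p$ we may arrange the $\alpha_i$ in the
clockwise order of their perturbations. The number of descents of a cyclic order is then the
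number $\nu(\Pi)$ of the polygon $\Pi$ formed by the perturbed slopes in that order. Our bracket
is the commutator divided by $q-q^{-1}$, and each term of $G_p$ contains $p-2$ brackets. Hence
Lemma \ref{lem: descents} gives
$$-G_p(z^{\alpha_1},\dots,z^{\alpha_p})=(q-q^{-1})^{2-p}\sum_{\tau}\beta(\Pi_\tau)\,
\Tr\big(z^{\alpha_{\tau(1)}}\cdots z^{\alpha_{\tau(p)}}\big),$$
where $\tau$ runs over the cyclic orders at $v$. By the last statement of the lemma, the
right-hand side vanishes if some $\alpha_i=0$. So we may drop the condition on the slopes in
\eqref{eq: trees}.

A tree with a cyclic order at each vertex is the same as a cyclic order $\sigma$ of the legs
together with a dissection of $P'_\sigma$, and the polygons $\Pi_\tau$ are the cells of this
dissection. For monomials $a,a'$ with exponents $-\gamma,\gamma$ we have
\begin{equation}\label{eq: gluing}
\Tr(az^\gamma)\,\Tr(z^{-\gamma}a')=\Tr(aa').
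\end{equation}
So the product of the traces over all vertices is $q^{\omega(\sigma)}$. Since
$\sum_v(p-2)=n-2$, we obtain \eqref{eq: polygons}. To get \eqref{eq: classical}, put $q=e^h$,
multiply \eqref{eq: polygons} by $(q-q^{-1})^{n-2}$, and compare the coefficients of $h^{n-2}$.
\end{proof}

\subsection{Relation to Gromov--Witten invariants}\label{subsec: classical}
Let $\Lambda=\ZZ^2$ and $\omega=\times$. Then $N(\Delta)/|\Aut\Delta|$ is the Block--G\"ottsche
invariant in the variable $y=q^2$, see \cite[Section 6.4]{LP}. For curves of degree $d$ in the
projective plane, Mikhalkin's theorem \cite{Mi} identifies it with $N_d$ at $\hbar=0$ and with
the Welschinger invariant at $\hbar=1$. So \eqref{eq: classical} gives \eqref{eq: Kontsevich},
and \eqref{eq: polygons} with $q=i$ gives the Welschinger invariants.

\begin{ex}
Let $\Delta$ consist of $\pm(1,0)$ and $\pm(0,1)$. Two cyclic orders give squares of areas
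$\pm1$. The other four give polygons of area zero; after perturbation, two of them are embedded
and two are self-crossing. By Example \ref{ex: weights},
$$N(\Delta)=\frac{3!}{(q-q^{-1})^2}\Big(\frac{q^2+q^{-2}}6+\frac26-\frac23\Big)=1.$$
This is the number of curves of bidegree $(1,1)$ through three points.
\end{ex}

For descendants, let
$$N_g=\int(-1)^g\lambda_g\prod_{j=1}^m\ev_j^*(\mathrm{pt})\,\psi_j^{k_j-2},$$
where we integrate over the virtual class of genus $g$ stable logarithmic maps to a toric
surface with contact orders $\Delta$. Kennedy-Hunt, Shafi and Urundolil Kumaran
\cite[Theorem A]{KSU}, extending a theorem of Bousseau \cite{Bo}, proved an identity which in
our notation reads
$$\sum_{g\ge0}N_g\,u^{2g+m-1}=\Big(2\sin\frac u2\Big)^{m-1}N(\Delta,\varnothing,\bk),
\qquad u=\pi\hbar.$$
Theorem \ref{thm: main} therefore gives the generating function of all these integrals, for all
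genera and all toric surfaces.

\section{Arbitrary cycles and dependence on the slopes}\label{sec: cycles}
In this section $n\ge3$ and $\Delta$ is $3$-independent. We consider trivalent curves through
$n-1$ generic points.

\subsection{Counting planar curves}\label{subsec: planar}
The individual terms of \eqref{eq: polygons} have an enumerative meaning. Let $\mathcal C$ be a
curve and $\sigma$ a cyclic order of its legs. There is at most one choice of cyclic orders at
the unmarked vertices which induces $\sigma$. If there is none, put $\eps_\sigma(\mathcal C)=0$.
Otherwise put $\eps_\sigma(\mathcal C)=\prod_v\sign(\alpha_v\times\beta_v)$, where
$\alpha_v,\beta_v$ are consecutive slopes in the cyclic order at $v$.

\begin{thm}\label{thm: planar}
For every $\sigma$, the sum of $\eps_\sigma(\mathcal C)$ over the curves through $n-1$ generic
points equals $(n-1)!\,b(P_\sigma)$.
\end{thm}

\begin{proof}
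Move the points slightly, so that they avoid the hyperplanes attached to the non-rigid types in
Lemma \ref{lem: det}, and so that for each rigid type the solution of $\ev=\bc$ has no zero
lengths. Then neither side changes under a small deformation of $\Delta$. So we may assume that
the coordinates of $\xi_1,\dots,\xi_{n-1}$ are algebraically independent over $\QQ$.

These vectors form a basis of the group $\Lambda$ that they generate, and the numbers
$\xi_i\times\xi_j$, $i<j<n$, are linearly independent over $\QQ$. So two vectors of $\Lambda$
are parallel only if they are linearly dependent over $\QQ$. Consequently \eqref{eq: omega}
holds for every choice of the real numbers $\omega_{ij}=\omega(\xi_i,\xi_j)$, $i<j<n$.

Fix $\hbar=1$. Expanding the multiplicities of the vertices and using \eqref{eq: gluing}, we get
$$\mult(\mathcal C)=(q-q^{-1})^{2-n}\sum_\sigma\eps_\sigma(\mathcal C)\,q^{\omega(\sigma)}.$$
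If $\sigma$ is written with $n$ in the last place, then
$\omega(\sigma)=\sum_{i<j<n}\pm\omega_{ij}$, and the signs determine $\sigma$. So the functions
$q^{\omega(\sigma)}$ of the variables $\omega_{ij}$ are linearly independent. It remains to
compare with \eqref{eq: polygons}.
\end{proof}

By \cite[Section 5]{LP}, a top-dimensional cycle on the moduli space of rigid marked curves is
given by a function $Z$ on trivalent trees with $n$ labelled legs and cyclic orders at the
vertices, which satisfies the antisymmetry and Jacobi relations. The corresponding count
$N_{\Delta,Z}$ is the sum of the values of $Z$ on the curves through the points, with the
counterclockwise cyclic orders.

Taking the $n$-th leg as the root, we regard such trees as multilinear Lie monomials in
$x_1,\dots,x_{n-1}$. For an ordering $\pi=(\pi_2,\dots,\pi_{n-1})$ of $2,\dots,n-1$, let
$\tau_\pi$ be the caterpillar $[\cdots[[x_1,x_{\pi_2}],x_{\pi_3}],\dots,x_{\pi_{n-1}}]$.

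\begin{cor}
For every cycle $Z$,
$$N_{\Delta,Z}=(n-1)!\sum_\pi b\big(P_{(1,\pi,n)}\big)\,Z(\tau_\pi).$$
\end{cor}

\begin{proof}
The monomials $\tau_\pi$ span the space of multilinear Lie polynomials, and the only word in the
expansion of $\tau_\pi$ that starts with $x_1$ is $x_1x_{\pi_2}\cdots x_{\pi_{n-1}}$. In the
monomial of a curve $\mathcal C$ this word has coefficient $\eps_{(1,\pi,n)}(\mathcal C)$. Hence
$Z(\mathcal C)=\sum_\pi\eps_{(1,\pi,n)}(\mathcal C)\,Z(\tau_\pi)$, and Theorem \ref{thm: planar}
applies.
\end{proof}

\subsection{Varying the slopes}
By Theorem \ref{thm: polygons}, the dependence of $N(\Delta)$ on $\Delta$ splits into explicit
functions of the areas and the locally constant weights $b(P_\sigma)$. It remains to describe
the jumps of the weights.

Suppose that a vertex $v$ of a moving polygon $P$ crosses the segment between two other vertices
$v'$ and $v''$, while no other three vertices are collinear. Name the vertices so that
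$(v',v,v'')$ is their cyclic order on $P$. Let $P_+$ be the position in which the triangle
$v'vv''$ is oriented counterclockwise, and let $P_-$ be the position on the other side. Let
$P_1$ and $P_2$ be the closed polygons formed by the vertices of $P$ from $v'$ to $v$ and from
$v$ to $v''$.

\begin{prop}\label{prop: wall}
If $v''v'$ is a side of $P$, then
$$b(P_+)-b(P_-)=b(P_1)\,b(P_2).$$
Otherwise $b(P_+)=b(P_-)$.
\end{prop}

\begin{proof}
The number $\nu(\Pi)$ changes only for cells $\Pi$ in which $v',v,v''$ are consecutive vertices,
and for these $\nu(\Pi_+)=\nu(\Pi_-)+1$. A dissection contains at most one such cell. If it is
the triangle $v'vv''$, then $\beta$ jumps by $1$. If it has $p\ge4$ sides, remove its vertex $v$
to get a polygon $\Pi'$ with $\nu(\Pi')=\nu(\Pi_-)=\nu$. Then
$$\beta(\Pi_+)-\beta(\Pi_-)=(-1)^{\nu+1}\,
\frac{\nu!\,(p-\nu-2)!+(\nu-1)!\,(p-\nu-1)!}{(p-1)!}=-\beta(\Pi').$$
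So the jump of a dissection containing $\Pi$ cancels the jump of the dissection obtained by
adding the diagonal $v'v''$. If $v'v''$ is a diagonal of $P$, this pairs off all the terms. If
it is a side, only the dissections containing the triangle contribute, and they sum to
$b(P_1)\,b(P_2)$.
\end{proof}

Let $\delta_{v,e}$ be the current of integration over the set of polygons whose vertex $v$ lies
on the side $e$, co-oriented towards $P_+$. Then Proposition \ref{prop: wall} is the quadratic
differential equation
$$db=\sum_{v,e}b(P_1)\,b(P_2)\,\delta_{v,e},$$
where the sum is over all vertices $v$ and all sides $e$ not incident to $v$. It is an equation
in the slopes, as anticipated in \cite[Section 1.1]{LP}, and it controls the counts for all
cycles simultaneously.

\end{document}
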